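# A short proof of the convergence rates of kernel partial least squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Singer, Krivobokova and Munk proved two theorems on the convergence rate of early-stopped kernel partial least squares (KPLS) for stationary data. We derive both from one deterministic inequality, which says that stopped KPLS is close to principal component regression. Its proof rests on the fact that Gauss quadrature underestimates an exponential. This replaces the usual analysis of several families of orthogonal polynomials. The estimator, stopping thresholds, confidence level and rates are the original ones, and the hypotheses are slightly weaker.

## 1. Setting and results

Let $y_j=f^*(X_j)+\varepsilon_j$ for $j=1,\dots,n$. The sequence $(X_j)$ is stationary. The errors are i.i.d., independent of $(X_j)$, with mean $0$ and variance $\sigma^2>0$.

Let $H$ be a separable reproducing kernel Hilbert space with norm $\|\cdot\|$ and measurable kernel $|k|\le\kappa$. Let $T:H\to L^2(\mathrm P^X)$ be the inclusion, and put
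$$S=T^*T,\qquad Ag=\frac1n\sum_j g(X_j)k(\cdot,X_j),\qquad b=\frac1n\sum_j y_jk(\cdot,X_j).$$
In the notation of [SKM], $A=S_n$ and $b=T_n^*y$. The operator $A$ is positive semidefinite of rank at most $n$, and $b\in\operatorname{ran}A$. Also $\|S\|\le\kappa$ and $\|Tg\|_2=\|S^{1/2}g\|$. We assume $S\neq0$, since otherwise there is nothing to prove.

Throughout we assume the source condition
$$f^*=(TT^*)^ru,\qquad \|u\|_2\le R,\qquad \mu:=r-\tfrac12\ge0 .$$
Let $f$ be the minimum-norm solution of $Tf=f^*$. The polar decomposition $T=US^{1/2}$ gives $f=S^\mu w$, where $w=U^*u$ and $\|w\|\le R$.

The KPLS iterate $f_i$ minimizes $\sum_j(y_j-g(X_j))^2$ over $g\in K_i=\operatorname{span}\{b,Ab,\dots,A^{i-1}b\}$, with $f_0=0$. Equivalently,
$$f_i\in K_i,\qquad v_i:=b-Af_i\perp K_i .$$
For a threshold $\tau>0$, and with $0^{-2}=\infty$, define
$$a=\min\Big\{m\ge0:\ \sum_{i=0}^m\|v_i\|^{-2}\ge\tau^{-2}\Big\},\qquad a^*=\max\{a,1\}.$$
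The index $a^*$ is the stopping index of [SKM].

In both theorems $0<\gamma_n\to0$. The constants $C_\delta,C_\epsilon$ may depend on $\nu$. Implied constants are deterministic and independent of $n$.

**Theorem 1.** *Suppose that, for every $\nu\in(0,1]$, each of*
$$\|A-S\|\le C_\delta\gamma_n, \tag{1}$$
$$\|b-Sf\|\le C_\epsilon\gamma_n \tag{2}$$
*has probability at least $1-\nu/2$. Fix $\nu$ and take $\tau=C\gamma_n$ with $C>C_\epsilon+(\mu+1)\kappa^\mu RC_\delta$. Then for large $n$, with probability at least $1-\nu$,*
$$\|f_{a^*}-f^*\|_2=O\big(\gamma_n^{2r/(2r+1)}\big),\qquad \|f_{a^*}-f\|=O\big(\gamma_n^{(2r-1)/(2r+1)}\big).$$

**Theorem 2.** *Let $0<\ell_n\to0$, and put*
$$d_n=\operatorname{tr}\{(S+\ell_n)^{-1}S\},\qquad \zeta_n=\max\{\sqrt{\ell_nd_n}\,\gamma_n,\ \ell_n^{\mu+1}\}.$$
*Suppose that, for every $\nu\in(0,1]$ and large $n$, each of (1) and*
$$\|(S+\ell_n)^{-1/2}(b-Sf)\|\le C_\epsilon\sqrt{d_n}\,\gamma_n, \tag{3}$$
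$$\|(S+\ell_n)^{1/2}(A+\ell_n)^{-1/2}\|\le C_\psi \tag{4}$$
*has probability at least $1-\nu/3$. Fix $\nu$ and take $\tau=C\zeta_n$ with $C>C_\psi C_\epsilon$. Then for large $n$, with probability at least $1-\nu$,*
$$\|f_{a^*}-f^*\|_2=O(\ell_n^{-1/2}\zeta_n),\qquad \|f_{a^*}-f\|=O(\ell_n^{-1}\zeta_n).$$
*The same holds if $b-Sf$ in (3) is replaced by $b-Af$.*

These statements contain Theorems 1 and 2 of [SKM].

- Their Theorem 1 assumes $r\ge3/2$ and takes $C=C_\epsilon+(\mu+1)\kappa^\mu R(1+C_\delta)$.
- Their Theorem 2, in which $\ell_n$ is called $\lambda_n$, also assumes $\gamma_n\le\ell_n^\mu$. It takes a particular $C\ge2\sqrt2\,C_\psi C_\epsilon$.

Their Theorem 2 is stated with $b-Sf$, while their Theorem 3(iii) supplies a bound on $b-Af$, so we cover both. Their Theorem 3 consists of concentration inequalities for checking the hypotheses. It is neither used nor reproved here.

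### Previous proofs

The regularization theory of conjugate gradients goes back to Nemirovskii [N] and Hanke [H], and the stopping rule is Hanke's. Blanchard and Krämer [BK] carried the theory over to kernel regression for the minimal residual variant of the algorithm.

The proof in [SKM] uses three families of orthogonal polynomials, the interlacing of their zeros, and identities linking the families [H, Corollaries 2.6–2.7, Propositions 2.8–2.9]. It bounds the derivative of a residual polynomial one step before stopping, and then controls the last step separately. It also needs a Lipschitz inequality for operator powers. The argument is run once for each theorem, in eight lemmas, and imports further lemmas from [BK].

Lin and Zhou [LZ] also reach KPLS through the minimal residual method, for independent data. The papers [LC, BCT] treat the minimal residual variant, and the recent paper [K] builds on Hanke's machinery.

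The main simplification I know of is due to Hucker and Reiß [HR]; see also [HRS]. They avoid the last-step analysis by interpolating between iterates. Their estimator and stopping rule are different, so their results do not give the theorems above.

### What is new

The new ingredient is Theorem 3 below, and in particular Step 2 of its proof. One chain of inequalities bounds the sum of the inverse Ritz values at the stopping index itself. No interlacing, auxiliary orthogonal families or last-step estimate is needed. In addition, the elementary Lemma 5 replaces the inequality for operator powers.

Several ingredients are borrowed, and are proved again here:

- Identity (5) is classical; see [H, Lemma 2.4].
- The spectral splitting in Step 3 and the role of the inverse Ritz values go back to [N, H].
- Inequality (7) is Markov's classical bound for Gauss quadrature; see [GM].
- Bounding residual polynomials by exponentials appears in [HR, HRS].

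Apart from spectral calculus, the deterministic argument uses only the remainder formula for Hermite interpolation [SB, §2.1.5]. If $F$ is smooth and $h$ is the polynomial of degree less than $2a$ matching $F$ and $F'$ at distinct points $z_1,\dots,z_a$, then for each real $t$ there is a real $t'$ with
$$F(t)-h(t)=\frac{F^{(2a)}(t')}{(2a)!}\prod_j(t-z_j)^2 .$$

## 2. KPLS is close to principal component regression

Write $P_t=\mathbf 1_{[0,t]}(A)$. The principal component estimator with cut-off $\lambda>0$ is $\bar f_\lambda=A^{-1}(I-P_\lambda)b$, where $A$ is inverted on the range of $I-P_\lambda$.

**Theorem 3.** *Let $\lambda>0$, $0<\eta\le1$ and $\phi(t)=e^{\eta(1-t/\lambda)}$. If $\|\phi(A)b\|\le\tau$, then*
$$\|(A+\lambda)^{1/2}(f_a-\bar f_\lambda)\|^2\le10\,\tau^2/\lambda .$$

**Proof.** *Step 1: the meaning of the stopping rule.* We claim that
$$\min_{g\in K_m}\|b-Ag\|^2=\Big(\sum_{i=0}^m\|v_i\|^{-2}\Big)^{-1}. \tag{5}$$
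Since $v_i\in K_{i+1}$ and $v_i\perp K_i$, the residuals are orthogonal. If one of $v_0,\dots,v_m$ vanishes, both sides of (5) are zero. Otherwise they are $m+1$ independent points of the affine space $b-AK_m$, which has dimension at most $m$. That space therefore consists of the sums $\sum c_iv_i$ with $\sum c_i=1$. Minimizing $\sum c_i^2\|v_i\|^2$ gives (5).

The residuals lie in $\operatorname{ran}A$, so one of $v_0,\dots,v_n$ vanishes and $a\le n$. By (5) and the definition of $a$:

- (i) some $g\in K_a$ satisfies $\|b-Ag\|\le\tau$;
- (ii) $\|p(A)b\|>\tau$ for every polynomial $p$ with $\deg p<a$ and $p(0)=1$.

*Step 2: the Ritz values.* Suppose $a\ge1$. Let $\Pi$ be the orthogonal projection onto $K_a$, and let $J=\Pi A|_{K_a}$. This operator is positive definite because $K_a\subset\operatorname{ran}A$. For $i<a$ we have $A^ib\in K_a$, and hence $J^ib=A^ib$.

The space $K_a$ contains $v_0,\dots,v_{a-1}\ne0$, so it has dimension $a$. It is spanned by the vectors $J^ib$, so $J$ has $a$ distinct eigenvalues $0<z_1<\dots<z_a$, the Ritz values. We show that
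$$D:=\sum_{j=1}^a\frac1{z_j}<\frac1\lambda . \tag{6}$$

For $i,j<a$ we have $\langle AA^ib,A^jb\rangle=\langle JJ^ib,J^jb\rangle$. Thus $\langle h(A)b,b\rangle=\langle h(J)b,b\rangle$ for every polynomial $h$ of degree less than $2a$. Let $h$ be the Hermite interpolant of $\phi^2$ at the $z_j$. The even derivatives of $\phi^2$ are positive, so $h\le\phi^2$ everywhere. Therefore
$$\|\phi(J)b\|^2=\langle h(J)b,b\rangle=\langle h(A)b,b\rangle\le\|\phi(A)b\|^2. \tag{7}$$

Suppose $D\ge1/\lambda$. The polynomial $p(t)=\prod_{j\ge2}(1-t/z_j)$ vanishes at $z_2,\dots,z_a$. Using $1-x\le e^{-x}$ and $z_1D\ge1$,
$$0\le p(z_1)\le e^{1-z_1D}\le e^{\eta(1-z_1D)}\le\phi(z_1).$$
So $0\le p\le\phi$ on the spectrum of $J$, and (ii) and (7) give
$$\tau<\|p(A)b\|=\|p(J)b\|\le\|\phi(J)b\|\le\|\phi(A)b\|\le\tau .$$
This contradiction proves (6). In particular $z_1>\lambda$.

*Step 3: the error.* Put $P=P_\lambda$ and $Q=I-P$, and take $g$ from (i). We claim that
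$$\|Pf_a\|\le\tau/\lambda,\qquad \|A^{1/2}(f_a-g)\|\le\tau/\sqrt\lambda. \tag{8}$$
If $a=0$, then $f_a=g=0$ and (8) is trivial. Otherwise $f_a=J^{-1}b=q(J)b=q(A)b$, where
$$q(t)=\frac1t\Big(1-\prod_{j=1}^a(1-t/z_j)\Big)$$
is a polynomial of degree $a-1$.

For numbers $x_j\in[0,1]$ one has $0\le1-\prod(1-x_j)\le\sum x_j$. Hence $0\le q\le D<1/\lambda\le\phi/\lambda$ on $[0,\lambda]$. This gives $\|Pf_a\|\le\|\phi(A)b\|/\lambda$, and so the first bound. For the second, $f_a-g=J^{-1}\Pi(b-Ag)$, so
$$\|A^{1/2}(f_a-g)\|=\|J^{-1/2}\Pi(b-Ag)\|\le\tau/\sqrt{z_1}\le\tau/\sqrt\lambda .$$

Now let $x=f_a-\bar f_\lambda$. Then $Px=Pf_a$, and
$$\|A^{1/2}Qx\|\le\|A^{1/2}(f_a-g)\|+\|A^{-1/2}Q(Ag-b)\|\le2\tau/\sqrt\lambda .$$
Therefore
$$\|(A+\lambda)^{1/2}x\|^2\le2\lambda\|Px\|^2+2\|A^{1/2}Qx\|^2\le10\,\tau^2/\lambda.\qquad\blacksquare$$

## 3. Two linear estimates

The first estimate turns Theorem 3 into an error bound. Its hypotheses bound the noise (N) and the bias (B), and require the threshold to exceed the low-frequency part of the data (T).

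**Corollary 4.** *Let $\ell,M,s_0>0$ and $0\le\theta<1$. Suppose that*
$$\|(A+\ell)^{-1/2}(b-Af)\|\le M\tau/\sqrt\ell, \tag{N}$$
$$\|P_{s\ell}f\|\le M(1+s)^\mu\,\tau/\ell\quad\text{for all }s\ge0, \tag{B}$$
$$\|P_{s_0\ell}\,b\|\le\theta\tau. \tag{T}$$
*Then $\|(A+\ell)^{1/2}(f_a-f)\|\le c\,\tau/\sqrt\ell$, where $c$ depends only on $M,\mu,s_0,\theta$.*

**Proof.** Write $b=(b-Af)+Af$. Then (N) and (B) give
$$\|P_{s\ell}b\|\le M\{(1+s)^{1/2}+s(1+s)^\mu\}\tau .$$
Use this for $s>s_0$, and (T) for $s\le s_0$. We obtain $\|P_{s\ell}b\|\le(\theta+c_1s^{\mu+1})\tau$ for all $s\ge0$, with $c_1=c_1(M,\mu,s_0)$.

Take $\lambda=\eta^2\ell$. Then $\phi(A)=e^\eta\int_0^\infty P_{s\eta\ell}\,e^{-s}\,ds$, as one checks on each eigenspace. Hence
$$\|\phi(A)b\|\le e^\eta\{\theta+c_1\Gamma(\mu+2)\eta^{\mu+1}\}\,\tau .$$
Since $\theta<1$, we can fix $\eta\in(0,1]$ so small that the right side is at most $\tau$. Theorem 3 then bounds $f_a-\bar f_\lambda$.

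The remaining error is $\bar f_\lambda-f=A^{-1}(I-P_\lambda)(b-Af)-P_\lambda f$. It satisfies
$$\|(A+\lambda)^{1/2}(\bar f_\lambda-f)\|\le2\|(A+\lambda)^{-1/2}(b-Af)\|+\sqrt{2\lambda}\,\|P_\ell f\| .$$
Conclude by (N), (B) and $A+\lambda\ge\eta^2(A+\ell)$. ∎

The second estimate transfers the source condition from $S$ to $A$.

**Lemma 5.** *Let $\delta=\|A-S\|$, $t\ge0$ and $N_\alpha=\|S^\alpha P_t\|=\|P_tS^\alpha\|$. Then*
$$N_\alpha\le N_\beta^{\alpha/\beta}\quad(0\le\alpha<\beta),\qquad\qquad N_\alpha\le t^\alpha+\alpha\kappa^{\alpha-1}\delta\quad(\alpha\ge1).$$

**Proof.** For unit vectors $x$, Jensen's inequality for the spectral measure of $S$ gives $\|S^\alpha x\|\le\|S^\beta x\|^{\alpha/\beta}$, with $0^0=1$. This proves the first claim.

For the second, write $S^\alpha P_t=S^{\alpha-1}(S-A)P_t+(S^{\alpha-1}P_t)(AP_t)$. The first claim and Young's inequality give
$$N_\alpha\le\kappa^{\alpha-1}\delta+tN_\alpha^{1-1/\alpha}\le\kappa^{\alpha-1}\delta+\frac{t^\alpha}\alpha+\Big(1-\frac1\alpha\Big)N_\alpha .$$
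Rearranging finishes the proof. ∎

Below, $\lesssim$ hides deterministic constants independent of $n$ and $s$. Since $f=S^\mu w$, the lemma yields
$$\|P_{s\ell}f\|\lesssim(1+s)^\mu\ell^\mu+\delta\,\ell^{\min(\mu,1)-1}. \tag{9}$$
For $\mu\ge1$ this is immediate. For $\mu<1$, use $N_\mu\le N_1^\mu\le(s\ell+\delta)^\mu\le\ell^\mu(s^\mu+1+\delta/\ell)$.

## 4. Proofs of Theorems 1 and 2

In each case we check (N), (B), (T) and $S+\ell\lesssim A+\ell$. Corollary 4 then gives
$$\|f_a-f^*\|_2^2+\ell\,\|f_a-f\|^2=\|(S+\ell)^{1/2}(f_a-f)\|^2\lesssim\tau^2/\ell, \tag{10}$$
which contains both rates.

### Theorem 1

Work on the event where (1) and (2) hold. Take $\ell=\gamma_n^{1/(\mu+1)}$, with $n$ so large that $\ell\le1$. Then $\tau=C\ell^{\mu+1}$ and $\delta\le C_\delta\ell$. In particular $S+\ell\le(1+C_\delta)(A+\ell)$.

Condition (N) holds because $\|b-Af\|\le C_\epsilon\gamma_n+\delta\|f\|\lesssim\tau$. Condition (B) follows from (9), since $\ell^\mu+\delta/\ell\lesssim\tau/\ell$.

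For (T), apply Lemma 5 to $Sf=S^{\mu+1}w$:
$$\|P_{s\ell}b\|\le\|b-Sf\|+R\,\|P_{s\ell}S^{\mu+1}\|\le\{C_\epsilon+(\mu+1)\kappa^\mu RC_\delta+Rs^{\mu+1}\}\gamma_n .$$
The expression in braces is less than $C$ for a small fixed $s=s_0$.

So (10) holds, with $\tau^2/\ell=C^2\ell^{2r}$ and $\ell=\gamma_n^{2/(2r+1)}$. These are the stated rates, for $f_a$.

If $f^*\ne0$, then $\|b\|\ge\|Sf\|-C_\epsilon\gamma_n>\tau$ for large $n$. Hence $a=a^*$, and the theorem is proved. The degenerate case $f^*=0$ is treated in §5.2. ∎

### Theorem 2

Take $\ell=\ell_n$, with $n$ so large that $\ell\le\min\{1,\|S\|\}$. Then $d_n\ge1/2$, so $\gamma_n\lesssim\zeta_n/\sqrt\ell$. Also $\ell^\mu\le\zeta_n/\ell$. Work on the event where the three hypotheses hold. By (4), $S+\ell\le C_\psi^2(A+\ell)$.

If $\mu\ge1/2$, then (B) follows from (9), whose last term is at most $\delta/\sqrt\ell\lesssim\zeta_n/\ell$. If $\mu<1/2$, it follows from Lemma 5 and (4):
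$$\|S^\mu P_{s\ell}\|\le\|S^{1/2}P_{s\ell}\|^{2\mu}\le\{C_\psi^2(1+s)\ell\}^\mu .$$

Put $\xi=b-Af$. We use the noise hypothesis only through the bounds
$$\|(A+\ell)^{-1/2}\xi\|\le(C_\psi C_\epsilon+c_2)\frac{\zeta_n}{\sqrt\ell},\qquad \|P_{s_0\ell}\,\xi\|\le\big(C_\psi C_\epsilon\sqrt{1+s_0}+c_2\sqrt{s_0}\big)\zeta_n, \tag{11}$$
where $c_2$ does not depend on $s_0$. If (3) is assumed for $b-Af$, then (11) is immediate from (3) and (4), with $c_2=0$. For $b-Sf$ it is proved in §5.1.

The first bound in (11) is (N). By the second bound and (B),
$$\|P_{s_0\ell}\,b\|\le\big(C_\psi C_\epsilon\sqrt{1+s_0}+c_2\sqrt{s_0}\big)\zeta_n+Ms_0(1+s_0)^\mu\tau .$$
Since $\tau=C\zeta_n$ with $C>C_\psi C_\epsilon$, this gives (T) for a small fixed $s_0$. So (10) holds, which gives the stated rates for $f_a$. The passage to $f_{a^*}$ is in §5.2. ∎

## 5. Two details of the original formulation

It remains to handle the centring of (3) at $Sf$, and the convention $a^*\ge1$, which forces one step even when $\|b\|\le\tau$. This section is not needed if one centres at $Af$ and allows stopping at $0$.

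In Theorem 2 the condition on $C$ does not involve $C_\delta$. We may therefore use (1) with $\nu/4$ in place of $\nu$. The three hypotheses then fail with total probability at most $3\nu/4$. This leaves room for three further exceptional events of probability $\nu/12$ each.

Both details use one consequence of the central limit theorem. Let $\chi$ be a unit eigenvector of $S$ with eigenvalue $\rho>0$, and put $Z_n=\sqrt n\,\langle b-Sf,\chi\rangle$. Since $\xi=n^{-1}\sum_j\varepsilon_jk(\cdot,X_j)$, the variable $Z_n$ equals $n^{-1/2}\sum_j\varepsilon_j\chi(X_j)$ plus a function of the design $(X_j)$.

Here $|\chi|\le\sqrt\kappa$, and $n^{-1}\sum_j\chi(X_j)^2=\langle A\chi,\chi\rangle\to\rho$ in probability by (1). By Lindeberg's theorem, the conditional distribution function of the sum, given the design, converges uniformly to that of $N(0,\sigma^2\rho)$, in probability. Bounding the normal density gives
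$$\limsup_n\mathrm P(|Z_n|\le z)\le\frac z{\sigma\sqrt\rho}\qquad(z>0). \tag{12}$$

### 5.1 Centring at $Sf$

By (3), $|Z_n|\le C_\epsilon\sqrt{(\rho+\ell)nd_n}\,\gamma_n$ with probability at least $2/3$. So (12) forces
$$n^{-1/2}\lesssim\sqrt{d_n}\,\gamma_n\le\zeta_n/\sqrt\ell .$$

Let $W$ be a bounded self-adjoint operator depending only on the design. Let $x$ be the unit vector along $W(A-S)f$, or $0$ if that vector vanishes. The vectors $W\xi$ and $W(b-Sf)$ differ by a multiple of $x$, so
$$\|W\xi\|\le\|W(b-Sf)\|+|\langle W\xi,x\rangle| .$$
Given the design, $\langle W\xi,x\rangle$ has mean $0$ and variance $\sigma^2\|A^{1/2}Wx\|^2/n$. By Chebyshev's inequality, outside an event of probability at most $\nu/12$,
$$\|W\xi\|\le\|W(b-Sf)\|+c_2\|A^{1/2}W\|\,\zeta_n/\sqrt\ell ,$$
with $c_2$ independent of $W$.

By (3) and (4), $\|(A+\ell)^{-1/2}(b-Sf)\|\le C_\psi C_\epsilon\zeta_n/\sqrt\ell$. Taking $W=(A+\ell)^{-1/2}$ and then $W=P_{s_0\ell}$ gives (11). This uses two of the three exceptional events.

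### 5.2 The forced first step

If $a\ne a^*$, then $\|b\|\le\tau$, $f_a=0$ and $f_{a^*}=D_1b$. Here $D_1=\|b\|^2/\langle Ab,b\rangle$, with $D_1=0$ if $b=0$. We check that $D_1$ is bounded in probability, using $\mathrm E\|\xi\|^2\le\sigma^2\kappa/n$.

- If $f^*\ne0$, then $A\to S$ and $b\to Sf\neq0$ in probability. So $D_1\to\|Sf\|^2/\langle S^3f,f\rangle<\infty$ in probability.
- If $f^*=0$, then $b=\xi$. For $b\neq 0$ we have $1/D_1\ge\rho Z_n^2/(n\|\xi\|^2)-\|A-S\|$. By (12), this is bounded away from $0$ in probability.

Thus for large $n$, outside an event of probability at most $\nu/12$, we have $\|f_{a^*}-f_a\|\lesssim\tau$. Since $\ell\le1$, the bound (10) then holds for $f_{a^*}$ as well. This uses the third exceptional event and completes Theorem 2.

In Theorem 1 only the case $f^*=0$ remained. There (2) alone gives $\|b\|\le\tau$, so $f_a=0=f$. Hence $\|f_{a^*}\|\lesssim\gamma_n$ with probability at least $1-\nu/2-\nu/12$, which implies both rates. ∎
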